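\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\emp}{\mathtt{emp}}
\newcommand{\fv}{\mathit{fv}}
\newcommand{\fvt}{\mathit{fv}_{\mathcal T}}
\newcommand{\dom}{\mathit{dom}}
\newcommand{\loc}{\mathit{loc}}
\newcommand{\alloc}{\mathit{alloc}}
\newcommand{\roots}{\mathit{roots}}
\newcommand{\spl}{\mathrm{split}}
\newcommand{\id}{\mathit{id}}
\newcommand{\V}{\mathcal V}
\newcommand{\Loc}{\mathcal L}
\newcommand{\T}{\mathcal T}
\newcommand{\pu}{\textsc{pu}}
\newcommand{\rn}[1]{\texttt{#1}}
\newcommand{\sub}[2]{\{#1\leftarrow #2\}}

\begin{document}

\title{A Short Termination Proof For A Separation Logic Calculus
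With Inductive Definitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A simpler proof is given of the main theorem of Echenim and Peltier on their
sequent calculus for Separation Logic with inductive definitions: the calculus
is sound, and every valid sequent without theory atoms has a rational proof tree
of doubly exponential size. The proof maintains a single invariant: each sequent
is an instance of a small sequent that holds in the heaps read off the unfoldings
of its left-hand side. It does not use the establishment condition, closes a gap
in the original size analysis, and lowers the bound from $2^{2^{O(N^3)}}$ to
$2^{2^{O(N^2\log N)}}$, where $N$ is the width of the sequent. Completeness for
arbitrary theories is also proved, after a necessary correction to one axiom.
\end{abstract}

\section{Introduction}

Separation Logic \cite{Rey02} describes a heap as a union of disjoint parts, and
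inductive predicates let it speak of lists, trees and other unbounded structures.
Entailment between such formulas is undecidable in general \cite{IRV14}. It is
decidable when the inductive rules are progressing, connected and established
\cite{IRS13}, and it is then $2$-$\mathsf{EXPTIME}$-complete \cite{MPZ,EIP20}.
Establishment can be traded for a restriction on equations and disequations
\cite{EIP21}. These decision procedures work on models and produce no proofs.
Tatsuta, Nakazawa and Kimura \cite{TNK19} gave a complete cyclic proof system for
a subclass of the rules of \cite{IRS13}. Echenim and Peltier \cite{EP} then gave a
calculus for the whole class, with theory atoms, whose proofs are possibly infinite
trees. Their main theorem states that this calculus is sound and that, in the
absence of theory atoms, every valid sequent of width $N$ has a rational proof tree
of size $2^{2^{O(N^3)}}$.\footnote{All our comparisons refer to the arXiv text
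\cite{EP}. We have not examined the journal version \cite{EP23}.}

The original proof shows that each step of a strategy preserves validity. For this
it develops heap morphisms, two lemmas that normalize and relocate countermodels,
lemmas on paths and dangling locations, three redundancy criteria and a general
completeness theorem. A separate four-part invariant then bounds the sequents.

Our termination proof never shows that a premise is valid. It only shows that each
sequent is a substitution instance of a \emph{template}, which has to hold in
\emph{canonical} heaps, those obtained by reading an unfolding as a heap. Such heaps
can be glued together freely, and they meet only at shared variables. Moreover, a
single test, truth in some canonical heap, discards all the oversized formulas. The
results are as follows.
\begin{enumerate}
\item The calculus of \cite{EP} is sound (Theorem~\ref{thm:sound}).
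\item In the same calculus, every valid sequent without theory atoms has a rational
proof tree of size $2^{2^{O(N^2\log N)}}$, whether or not the rules are established
(Theorem~\ref{thm:main}). Once the basic properties of the rules are in place, this
takes two lemmas. Templates also close a gap: the size invariant of \cite{EP} is not
preserved by the Skolemization rule (Example~\ref{ex:gap}).
\item For arbitrary theories, every valid sequent has a proof tree, which is finite
if the left-hand side involves no recursion (Theorem~\ref{thm:general}). Here one
axiom must be strengthened, because the statement printed in \cite{EP} has a
counterexample (Remark~\ref{rem:EH}). The first two results do not depend on this
one.
\end{enumerate}

Several ingredients are borrowed. Canonical heaps are a syntactic form of the normal
structures of \cite{EIP21}, and runs are a form of the unfolding trees of
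\cite{IRS13,MPZ}. The plan of splitting atoms, distributing quantifiers and then
dividing the sequent comes from \cite{TNK19,EP}, as does the way of choosing the
premises in the last step. Our marked formulas express the strong validity of
\cite{EP}, and bounding a formula by counting its roots is also done there. What we
add is the template invariant. It does the work of a substitution rule, which is
primitive in \cite{TNK19} but absent from \cite{EP}; see \cite{SN25} on the
admissibility of such rules.

\section{Preliminaries}

We recall the setting of \cite{EP} in lighter notation. Disjunction is left out,
since the calculus operates on disjunction-free sequents.

\subsection{Syntax}

Fix a countably infinite set $\V$ of variables and a natural number $\kappa$.
\emph{Formulas} are built with $*$ and $\exists$ from $\emp$ and four kinds of atoms:
\emph{points-to atoms} $x\mapsto(y_1,\dots,y_\kappa)$, \emph{predicate atoms}
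$p(x,\vec y)$, \emph{$\T$-atoms}, which apply a relation of a theory $\T$ to
variables, and \emph{\pu-atoms} (partially unfolded atoms)
\[(\beta\multimap\alpha)[\theta].\]
Here $\alpha$ is a predicate atom and $\beta$ is a possibly empty product, under $*$,
of predicate atoms called \emph{holes}. The variables of $\alpha$ and $\beta$ are
\emph{formal}, and $\theta$ maps them to the actual arguments of the atom.
Substitutions are maps from $\V$ to $\V$. They avoid capture, and in a \pu-atom they
act on the actual arguments only.

Formulas are identified up to associativity and commutativity of $*$, neutrality of
$\emp$, exchange of adjacent quantifiers, and renaming of bound and formal variables.
The letters $\chi,\xi$ denote \emph{$\T$-formulas}, that is, possibly empty products
of $\T$-atoms. All other atoms are \emph{spatial}.

The \emph{root} of $x\mapsto\vec y$ or $p(x,\vec y)$ is $x$. The root of a \pu-atom,
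or of one of its holes, is the image under $\theta$ of the first argument of
$\alpha$, or of that hole. We write $\fv(\psi)$ for the set of free variables of
$\psi$, and $\roots(\psi)$ for the set of those that are roots of spatial atoms of
$\psi$. Holes do not count as atoms of $\psi$.

\subsection{Inductive Rules}

We fix a finite set of rules of the form
\[p(x_1,\dots,x_n)\Leftarrow\exists\vec z.\,(x_1\mapsto\vec y*\phi),\]
with no free variables besides the distinct $x_i$. Here $\phi$ is a product of
$\T$-atoms and of predicate atoms whose roots occur in $\vec y$
(\emph{connectivity}).

An unfolding step replaces a predicate atom by the body of one of its rules. To
unfold $(\beta\multimap\alpha)[\theta]$, derive $\exists\vec y.(\beta'*\psi)$ from
$\alpha$ in at least one step, choose a substitution $\rho$ of the variables
$\vec y\cap\fv(\beta')$ with $\beta'\rho=\beta$, and return
$(\exists\vec y'.\psi\rho)\theta$, where $\vec y'=\vec y\setminus\fv(\beta')$. The
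\emph{unfoldings} of a formula are the prenex forms of the results of zero or more
such replacements. An unfolding is \emph{complete} if it has only points-to atoms and
$\T$-atoms. The set $\fvt(\psi)$ consists of the free variables of $\psi$ that occur
in a $\T$-atom of some unfolding of $\psi$.

Each predicate $p$ comes with a set $\alloc(p)$ of argument positions. For a formula
$\phi$ without \pu-atoms, $\alloc(\phi)$ is the set of free variables that occur in
such a position or as the root of a points-to atom. As in the theorems of \cite{EP},
the rules are assumed \emph{$\alloc$-compatible}: the head and the body of each rule
have the same set $\alloc$. Consequently,
\begin{equation}\label{eq:alloc}
\alloc(\phi)=\roots(\phi')\quad\text{for every complete unfolding $\phi'$ of $\phi$.}
\end{equation}

\subsection{Semantics}

Let $\Loc$ be a countably infinite set of locations. A \emph{store} is a map
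$s:\V\to\Loc$. A \emph{heap} is a finite partial map $h$ from $\Loc$ to
$\Loc^\kappa$. Its entries are called \emph{cells}, and $\loc(h)$ is the set of all
locations occurring in them. A pair $(s,h)$ satisfies $x\mapsto\vec y$ if $h$ is the
single cell $s(x)\mapsto s(\vec y)$. It satisfies $\chi$ if $h$ is empty and the
atoms of $\chi$ hold under $s$. It satisfies $\psi_1*\psi_2$ if $h=h_1\uplus h_2$,
with disjoint domains, and $(s,h_i)\models\psi_i$ for $i=1,2$. Quantifiers range over
$\Loc$. An arbitrary formula holds if one of its complete unfoldings does. We write
$\models_\T$ for entailment in the theory, and $\models^i_\T$ for entailment over
injective stores.

\begin{proposition}\label{prop:idle}
If $(s,h)\models\psi$, $s(x)\notin\loc(h)$ and $x\notin\fvt(\psi)$, then $\psi$
remains true when the value of $x$ is changed.
\end{proposition}
\begin{proof}
In a complete unfolding of $\psi$ that is true in $(s,h)$, the variable $x$ occurs
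neither in a points-to atom nor in a $\T$-atom.
\end{proof}

\subsection{Sequents}

A \emph{sequent} $\phi\vdash\Gamma$ consists of a formula $\phi$ without \pu-atoms,
always kept in prenex form, and a finite list $\Gamma$ of formulas, whose order is
immaterial. Predicate atoms in $\Gamma$ are treated as \pu-atoms without holes. A
\emph{countermodel} is a pair $(s,h)$, with $s$ injective, that satisfies $\phi$ and
no formula of $\Gamma$. A sequent without countermodels is \emph{valid}. Names are
words over a fixed finite alphabet. The \emph{width} of a sequent is the maximum of
the lengths of its formulas, the lengths of the inductive rules, and the number of
its free variables.

\section{Heap Splitting}

An \emph{instance} of an inductive rule is obtained by erasing its quantifiers and
applying a substitution. A \emph{run} of $A=(\beta\multimap\alpha)[\theta]$ is a
finite tree labeled by predicate atoms, with $\alpha$ at the top. Some leaves other
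than the top are \emph{open}, and their labels make up $\beta$. Every other node
carries a rule instance whose head is its label and whose predicate atoms label its
children. The \emph{yield} of the run is the product of the points-to atoms and
$\T$-atoms of these instances.

\begin{proposition}\label{prop:run}
We have $(s,h)\models A$ iff $(t,h)$ satisfies the yield of a run of $A$, for some
store $t$ with $t(u)=s(u\theta)$ for all formal variables $u$.
\end{proposition}
\begin{proof}
A derivation of $\exists\vec y.(\beta'*\psi)$ from $\alpha$, where $\psi$ has no
predicate atom, is a tree with open leaves $\beta'$ and yield $\psi$. The runs of $A$
are the images of these trees under the substitutions $\tau$ of $\vec y$ with
$\beta'\tau=\beta$. Given a true complete unfolding of $A$, take $\tau=\rho$.
Conversely, given $\tau$ and $t$, let $\rho$ be the restriction of $\tau$ to
$\fv(\beta')$, and give each remaining $y\in\vec y$ the value $t(y\tau)$.
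\end{proof}

Thus, when a formula holds in $(s,h)$, each cell of $h$ is produced exactly once,
either by a points-to atom of the formula or by a node in the run of one of its
\pu-atoms. Together with connectivity, this gives:
\begin{quote}
$(\dagger)$ The roots of the spatial atoms of a true formula have distinct values in
$\dom(h)$, and the roots of its holes have values in $\loc(h)$.
\end{quote}

\begin{definition}\label{def:split}
The set $\spl_x(\psi)$ consists of the prenex formulas obtained from the prenex form
of $\psi$ as follows. First replace any number of bound variables by $x$, erasing
their quantifiers. Then either keep the result, if $x$ is the root of one of its
atoms, or replace one atom $(\beta_1*\beta_2\multimap\alpha)[\theta]$ whose root is
not $x$ by
\[\exists\vec z.\,\big((\beta_1*\alpha'\multimap\alpha)[\theta']*
(\beta_2\multimap\alpha')[\theta']\big).\]
The predicate of $\alpha'$ must be reachable from that of $\alpha$ through the rules,
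and its arguments are old or new formal variables. The map $\theta'$ extends
$\theta$, sends the first argument of $\alpha'$ to $x$, and sends the other new
formal variables bijectively to the fresh variables $\vec z$.
\end{definition}

\begin{lemma}\label{lem:split}
\begin{enumerate}
\item Each formula of $\spl_x(\psi)$ entails $\psi$, and its roots include
$\roots(\psi)\cup\{x\}$.
\item If $(s,h)\models\psi$, $s$ is injective and $s(x)\in\dom(h)$, then $(s,h)$
satisfies a formula of $\spl_x(\psi)$.
\item If $x\sigma\notin\roots(\psi\sigma)$, then
$\spl_x(\psi)\sigma\subseteq\spl_{x\sigma}(\psi\sigma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take runs of the two new atoms and give their non-formal variables fresh names.
The two stores then agree on the common variables. Grafting the second run on the open
leaf $\alpha'$ of the first gives a run of the original atom. The claim on roots is
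immediate.

(2) Replace by $x$ all bound variables whose value is $s(x)$, so that $x$ is the only
variable with this value. Consider the atom that produces the cell at $s(x)$. If its
root is $x$, we are done. Otherwise it is a \pu-atom, and the cell is produced by a
node of its run other than the top. Let $\alpha'=q(u,\dots)$ label this node, so that
$t(u)=s(x)$. If $u$ is formal then $u\theta=x$; if not, $u$ becomes a new formal
variable sent to $x$. Cutting the run at this node gives runs of the two new atoms,
and $t$ supplies the values of $\vec z$.

(3) The same choices can be made in $\psi\sigma$. Indeed, $\sigma$ does not affect
formal variables, and it maps no root of $\psi$ to $x\sigma$.
\end{proof}

\section{The Proof Procedure}

Five rules of \cite{EP} change the left-hand side:
\[
\rn{Sk}\ \frac{(\phi\sub xv\vdash\Gamma)_v}{\exists x.\phi\vdash\Gamma}\qquad
\rn{UL}\ \frac{(\phi_i*\phi\vdash\Gamma)_i}{p(\vec x)*\phi\vdash\Gamma}\qquad
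\rn{TS}\ \frac{\phi*\chi\vdash\Gamma}{\phi*\chi'\vdash\Gamma}
\]
\[
\rn{TD}\ \frac{\phi*\chi\vdash\psi,\Gamma\qquad\phi*\chi'\vdash\Gamma}
{\phi\vdash\chi*\psi,\Gamma}
\]
\[
\rn{SC}\ \frac{\big(\phi_1\vdash(\gamma^1_k)_{k\in I}\big)_{I\in\mathcal I_1}\qquad
\big(\phi_2\vdash(\gamma^2_k)_{k\in I}\big)_{I\in\mathcal I_2}}
{\phi_1*\phi_2\vdash\gamma^1_1*\gamma^2_1,\dots,\gamma^1_n*\gamma^2_n}
\]
In \rn{Sk}, $v$ ranges over the free variables of the conclusion and one fresh
variable. In \rn{UL}, the $\phi_i$ are the one-step unfoldings of $p(\vec x)$. In
\rn{TS}, $\chi'\models^i_\T\chi$ and $\chi\prec\chi'$, for a fixed well-founded order
$\prec$ compatible with $*$. In \rn{TD}, $\chi\ne\emp$ and every store satisfies
$\chi$ or $\chi'$. In \rn{SC}, both sets $\alloc(\phi_i)$ are nonempty, and
$\mathcal I_1,\mathcal I_2$ are antichains of subsets of $\{1,\dots,n\}$ such that,
for every subset $X$, either $X$ includes a member of $\mathcal I_1$ or its
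complement includes a member of $\mathcal I_2$.

Five \emph{right rules} have a single premise, obtained from the conclusion
$\phi\vdash\Gamma$ by replacing one formula of $\Gamma$.
\begin{description}
\item[\rn{W}] deletes the formula.
\item[\rn{HD}] replaces $\psi$ by the formulas of $\spl_x(\psi)$, where
$x\in\alloc(\phi)\setminus\roots(\psi)$.
\item[\rn{UR}] replaces $\exists\vec y.(A*\psi)$, where $A$ is a \pu-atom with root
in $\fv(\phi)$, by the formulas
$\exists\vec y\exists\vec w.(x\mapsto\vec v*\chi*\psi)$, one for each unfolding of
$A$ of the form $\exists\vec w.(x\mapsto\vec v*\chi)$.
\item[\rn{HF}] replaces $\exists\vec y\exists\vec w.(x\mapsto\vec v*\psi)$ by
$\exists\vec y.(x\mapsto\vec v*\psi)\rho$, where $\vec w$ is nonempty and included in
$\vec v$, $\rho$ instantiates $\vec w$, and $x\mapsto\vec v\rho$ is a factor of
$\phi$.
\item[\rn{ED}] replaces $\exists\vec y\exists x.\gamma$, when $\phi=\phi_1*\phi_2$,
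by all the formulas $\exists\vec y.\gamma\sub xv$ with
$v\in\fv(\phi_1)\cap\fv(\phi_2)$, together with any finite set of formulas
\[\exists\vec y.\big((\exists x.\psi)*\psi'\sub x{x'}*\xi\big),\]
where $x'$ is fresh, $\gamma=\psi*\psi'*\chi$, $\psi'\neq\emp$, $\xi\models_\T\chi$
and $x\notin\fvt(\psi')\cup\fv(\xi)$.
\end{description}
There are four axioms.
\begin{description}
\item[\rn{R}] $\psi\rho*\chi\vdash\exists\vec z.\psi,\Gamma$, where $\rho$
instantiates $\vec z$.
\item[\rn{D}] $\phi_1*\phi_2\vdash\Gamma$, where
$\alloc(\phi_1)\cap\alloc(\phi_2)\ne\emptyset$.
\item[\rn{TC}] $\phi*\chi\vdash\Gamma$, where no injective store satisfies $\chi$.
\item[\rn{EH}] $\chi\vdash\exists\vec z_1.\xi_1,\dots,\exists\vec z_n.\xi_n,\Gamma$,
where $\chi\models^i_\T\bigvee_k\exists\vec z_k.\xi_k$.
\end{description}

A \emph{proof tree} is a finite or infinite tree of sequents in which each node
follows from its children by a rule or an axiom. No condition is put on infinite
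branches. The tree is \emph{rational} if it has finitely many subtrees up to renaming
of variables.

\begin{remark}
We have fixed four points in reading \cite{EP}. (i)~\rn{TD} needs $\chi\neq\emp$,
since otherwise every sequent is its own premise. (ii)~\rn{UR} moves $\vec w$ to the
prefix, as in the completeness proof of \cite{EP}. (iii)~The set $\fvt$ is defined by
unfoldings for \pu-atoms too, as in the soundness proof of \cite{EP}; the shortcut
$\fvt(\alpha\theta)$ proposed there can miss an argument of a hole. (iv)~In
Definition~\ref{def:split}, the first argument of $\alpha'$ may be any formal
variable sent to $x$, old or new. In addition, \cite{EP} omits from $\spl_x(\psi)$
the formulas with a repeated root. This makes no difference, because our
constructions delete them by \rn{W}.
\end{remark}

\section{Soundness}

A \emph{branch} is a sequence of sequents in which each term after the first is a
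premise of a rule applied to the preceding one.

\begin{lemma}\label{lem:branch}
Every infinite branch uses \rn{UL} infinitely often.
\end{lemma}
\begin{proof}
Suppose that \rn{UL} is no longer used after some point. The number of quantifiers
plus spatial atoms on the left is decreased by \rn{Sk} and \rn{SC}, and is unchanged
by the remaining rules. So eventually \rn{Sk} and \rn{SC} are not used either, and
the set $\alloc(\phi)$ of the left-hand side is constant.

The \emph{depth} of an atom or quantifier is the number of quantifiers in whose scope
it lies. Weigh a formula $\psi$ on the right by the following triple, ordered
lexicographically: the size of $\alloc(\phi)\setminus\roots(\psi)$, the number of
\pu-atoms, and the multiset of depths of all atoms and quantifiers. Rule \rn{HD}
decreases the first component. Rule \rn{UR} decreases the second without increasing
the first. Rules \rn{HF}, \rn{TD} and \rn{ED} decrease the third without increasing
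the others; for \rn{ED}, the contents of $\psi'\ne\emp$ lose one level, and $\xi$ is
added at a smaller depth than they had. Hence \rn{TD} and the right rules replace a
formula by finitely many lighter ones, and they can be used only finitely often. Only
\rn{TS} is then left, which contradicts the well-foundedness of $\prec$.
\end{proof}

\begin{theorem}[Soundness]\label{thm:sound}
A sequent that has a proof tree is valid.
\end{theorem}
\begin{proof}
Axioms have no countermodel (for \rn{D}, use (\ref{eq:alloc})). Let $(s,h)$ be a
countermodel of the conclusion of a rule. We show that some premise has a
countermodel whose heap is $h$ or, for \rn{SC}, strictly smaller. A fresh variable
may be given any value not taken by a free variable of the conclusion, since
injectivity can be restored on the other variables.

For \rn{UL}, \rn{TS} and \rn{TD} the claim is immediate. For \rn{Sk}, choose the free
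variable $v$ that has the value of $x$, or give this value to the fresh variable if
there is none. For a right rule, it suffices that the old formula holds whenever a
new one does. This is clear for \rn{W}, \rn{UR} and \rn{HF}, and is
Lemma~\ref{lem:split}(1) for \rn{HD}. For \rn{ED}, take $s(x')\notin\loc(h)$. By
Proposition~\ref{prop:idle}, the witness for $x$ in $\psi$ then also serves in
$\psi'$, and it serves in $\chi$ because $\xi\models_\T\chi$ and $x\notin\fv(\xi)$.
For \rn{SC}, write $h=h_1\uplus h_2$ with $(s,h_i)\models\phi_i$; both parts are
nonempty. Let $X=\{k\mid(s,h_1)\not\models\gamma^1_k\}$. Then
$(s,h_2)\not\models\gamma^2_k$ for all $k\notin X$, so $(s,h_1)$ or $(s,h_2)$ is a
countermodel of a premise.

A countermodel of the end-sequent therefore gives an infinite branch of
countermodels. Eventually \rn{SC} is no longer used on it, and the heap is a fixed
$h$. From then on, each use of \rn{UL} adds a points-to atom on the left and no rule
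removes one. There cannot be more such atoms than cells in $h$, which contradicts
Lemma~\ref{lem:branch}.
\end{proof}

\section{Completeness And Termination Results}

\subsection{The General Case}

This subsection is not used in the next one. Let $\rn{EH}^*$ be the axiom
\[\pi*\chi\vdash\exists\vec z_1.(\pi*\xi_1),\dots,\exists\vec z_n.(\pi*\xi_n),\Gamma\]
with the side condition of \rn{EH}, where $\pi$ is a product of points-to atoms
containing no variable of any $\vec z_k$. Its instances are valid, so
Theorem~\ref{thm:sound} still holds when it is added.

\begin{theorem}\label{thm:general}
With $\rn{EH}^*$, every valid sequent of prenex formulas has a proof tree. If no
predicate reachable from the left-hand side is recursive, then every proof tree of
the sequent is finite.
\end{theorem}
\begin{proof}
For the first claim, it suffices to find an axiom or a rule with valid prenex
premises. Rules \rn{Sk} and \rn{UL} have valid premises. If neither they nor \rn{D}
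apply, the left-hand side is $\pi*\chi$ with
$\pi=x_1\mapsto\vec y_1*\dots*x_m\mapsto\vec y_m$ and distinct $x_j$. Call
\emph{model} a pair satisfying it whose store is injective.

If a formula on the right holds in no model, apply \rn{W}. If one lacks a root $x_j$,
apply \rn{HD}, using Lemma~\ref{lem:split}(2). Otherwise, by $(\dagger)$, each
formula has exactly $m$ spatial atoms, and each of them produces one cell in any
model where the formula holds. So \rn{UR} preserves validity, and we may assume that
each formula has the form
$\exists\vec z.(x_1\mapsto\vec v_1*\dots*x_m\mapsto\vec v_m*\xi)$. In a model where
it holds, $\vec v_j$ and $\vec y_j$ have the same values. By injectivity, either
$\vec v_j=\vec y_j$, or \rn{HF} applies and preserves validity. When
$\vec v_j=\vec y_j$ throughout, validity is the side condition of $\rn{EH}^*$.

Without recursion, \rn{UL} replaces a predicate atom by atoms that are lower in the
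dependency order, so each branch uses it finitely often. Lemma~\ref{lem:branch} and
K\H{o}nig's lemma give the second claim.
\end{proof}

\begin{remark}\label{rem:EH}
In \cite{EP}, completeness is stated with \rn{EH}, for theories whose $\T$-formulas
are closed under negation. For such theories, the instances of $\rn{EH}^*$ with empty
$\vec z_k$ are indeed derivable: apply \rn{TD} to each $\xi_k$ and $\neg\xi_k$, and
close by \rn{R} and \rn{TC}. The other instances need not be. Take $\Loc=\mathbb Z$,
with all Boolean combinations of comparisons as $\T$-atoms, and the valid sequent
$x\mapsto(x)\vdash\exists z.(x\mapsto(x)*x<z)$. A proof tree without $\rn{EH}^*$
would be finite. Choose an injective store in which $x$ exceeds all the other
variables of the tree, and follow a branch whose left-hand sides are true. It can
only end with \rn{R}. But on this branch every formula on the right contains either
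$x<z$ with $z$ bound or a false $\T$-atom, so \rn{R} never applies.
\end{remark}

\subsection{Entailments Without Theories}

We return to the calculus without $\rn{EH}^*$. Fix a sequent $S_0$ of width $N\geq2$
that is \emph{theory-free} ($\emptyset$-constrained in \cite{EP}): no $\T$-atom
occurs in it or in the rules reachable from it. We discard the other rules. Truth is
now invariant under permutations of $\Loc$. We may therefore take $\Loc$ to be the
disjoint union of $\V$ and an infinite set of \emph{private} locations. We say that
$h$ satisfies $\psi$ if $(\id,h)\models\psi$, where $\id$ maps each variable to
itself.

\begin{definition}
Let $\phi$ be a product of points-to and predicate atoms. Take a complete unfolding
of $\phi$ whose atoms have distinct roots, replace its bound variables by distinct
private locations, and read its atoms as cells. The result is a \emph{canonical heap}
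of $\phi$.
\end{definition}

Such a heap $h$ satisfies $\phi$, and by (\ref{eq:alloc}),
\begin{equation}\label{eq:can}
\dom(h)\cap\V=\alloc(\phi),\qquad\loc(h)\cap\V\subseteq\fv(\phi).
\end{equation}
If $\alloc(\phi_1)$ and $\alloc(\phi_2)$ are disjoint, the canonical heaps of
$\phi_1*\phi_2$ are the unions $h_1\uplus h_2$ of canonical heaps of $\phi_1$ and
$\phi_2$ that share no private location. We call $(h_1,h_2)$ a \emph{canonical pair}.
It satisfies
\begin{equation}\label{eq:pair}
\loc(h_1)\cap\loc(h_2)\subseteq\fv(\phi_1)\cap\fv(\phi_2).
\end{equation}

To bound the formulas on the right, one would like their holes to have distinct
roots. The invariant of \cite{EP} asserts this, but it fails.

\begin{example}\label{ex:gap}
Consider the rules
\begin{gather*}
p(x,y)\Leftarrow\exists z.(x\mapsto(z,y)*q(z)),\qquad q(z)\Leftarrow z\mapsto(z,z),\\
r(x)\Leftarrow\exists z\exists w.(x\mapsto(z,w)*q(z)*q(w)).
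\end{gather*}
From the valid sequent $p(x,y)*q(y)\vdash r(x)$, rules \rn{HD}, \rn{W} and \rn{SC}
lead to $p(x,y)\vdash q(y)\multimap r(x)$, where we omit $[\id]$. After \rn{UL}, one
premise of \rn{Sk} is $x\mapsto(y,y)*q(y)\vdash q(y)\multimap r(x)$. Every
satisfiable formula that \rn{HD} now produces has two holes with root $y$, as in
$(q(y)*q(y)\multimap r(x))*q(y)$.
\end{example}

The cause is that \rn{Sk} identifies variables. We shall keep them distinct in a
template, and record the identifications in a substitution.

\begin{definition}
A formula $\psi$ is \emph{tame} for $\phi$ if:
\begin{itemize}
\item[(T1)] the roots of its holes are distinct free variables;
\item[(T2)] those that belong to $\alloc(\phi)$ also belong to $\roots(\psi)$;
\item[(T3)] at most $N$ of its quantifiers are vacuous or bind the root of an atom.
\end{itemize}
Let $\phi$ be a product of at most $N$ points-to and predicate atoms, with at most
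$N$ variables. A \emph{template} for the sequent $\phi\sigma\vdash\Gamma$ is a pair
$(\phi\vdash\Delta,\sigma)$, where $\Delta$ is a finite set of prenex formulas that
are tame for $\phi$, such that $\Delta\sigma\subseteq\Gamma$ and $\Delta$
\emph{covers} $\phi$: each canonical heap of $\phi$ satisfies a formula of $\Delta$.
\end{definition}

We also need a variant for $\phi=\phi_1*\phi_2$, where the sets $\alloc(\phi_i)$ are
disjoint. A \emph{marked formula} $\exists\vec y.(\psi_1\mid\psi_2)$ is the formula
$\exists\vec y.(\psi_1*\psi_2)$, with $\psi_1$ and $\psi_2$ prenex, in which the two
sides are remembered. A canonical pair satisfies it if, for some values of $\vec y$,
$h_1$ satisfies $\psi_1$ and $h_2$ satisfies $\psi_2$. A \emph{marked template} is
defined like a template, with marked formulas in place of prenex ones and canonical
pairs in place of canonical heaps.

To \emph{prune} a template, marked or not, first delete from $\Delta$ the formulas
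satisfied by no canonical heap (or pair). Next, keep one formula from each class of
formulas that are equal up to a permutation of $\V\setminus\fv(\phi)$. Finally, apply
\rn{W} until $\Gamma$ lists $\Delta\sigma$ without repetition.

\begin{lemma}\label{lem:prune}
Pruning yields a (marked) template for the new sequent. In it, each $\psi\in\Delta$
satisfies $\roots(\psi)\subseteq\alloc(\phi)$ and has at most $2N$ atoms, $N$ holes
and $O(N^2)$ quantifiers. Moreover $|\Delta|\leq2^{O(N^2\log N)}$.
\end{lemma}
\begin{proof}
By (\ref{eq:can}), a permutation of $\V\setminus\fv(\phi)$ fixes every canonical
heap, so $\Delta$ still covers $\phi$. Each remaining $\psi$ holds in a canonical
heap. By $(\dagger)$ and (\ref{eq:can}), its atoms have distinct roots, and the free
ones lie in $\alloc(\phi)$. With (T3), this leaves at most $2N$ atoms. By (T1),
$(\dagger)$ and (\ref{eq:can}), its holes have distinct roots in $\fv(\phi)$, so
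there are at most $N$ holes. Arities and lengths of predicate names are at most $N$.
Hence $\psi$ has $O(N^2)$ argument positions and, by (T3), $O(N^2)$ quantifiers. Its
class can therefore be described with $O(N^2\log N)$ bits.
\end{proof}

\begin{lemma}\label{lem:step}
A sequent that has a template can be derived from sequents that have templates, using
a finite, nonzero number of rules and axioms.
\end{lemma}
\begin{proof}
Let $(\phi\vdash\Delta,\sigma)$ be a template for $\phi\sigma\vdash\Gamma$. We are
done if \rn{D} applies, or if $\phi$ contains a predicate without rules, since
\rn{UL} then has no premise. So the atoms of $\phi\sigma$, and hence those of $\phi$,
have nonempty and pairwise disjoint sets $\alloc$. We may also assume that $\sigma$
is injective on $\alloc(\phi)$. Otherwise $\phi\sigma$ has no canonical heap, by
(\ref{eq:alloc}), and we switch to the template $(\phi\sigma\vdash\emptyset,\id)$. We
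prune now, and again after each change of $\Delta$.

\medskip\noindent\textbf{Step 1: exposing the roots.}
Suppose that $x\in\alloc(\phi)$, $\gamma\in\Gamma$ and $x\sigma\notin\roots(\gamma)$.
Apply \rn{HD} to $\gamma$ and $x\sigma$, and replace each $\psi\in\Delta$ with
$\psi\sigma=\gamma$ by the formulas of $\spl_x(\psi)$. By
Lemma~\ref{lem:split}(2,3), $\Delta$ still covers $\phi$ and
$\Delta\sigma\subseteq\Gamma$. The new formulas are tame. Indeed,
$x\notin\roots(\psi)$, so by (T2) no hole of $\psi$ has root $x$. Splitting adds at
most one hole, whose root is $x$, and it makes $x$ the root of an atom. It creates no
vacuous quantifier and no bound root.

Repeat as long as possible; this ends by Lemma~\ref{lem:branch}. Since
$\roots(\psi)\subseteq\alloc(\phi)$ and $\sigma$ is injective on $\alloc(\phi)$, we
then have
\begin{equation}\label{eq:roots}
\roots(\psi)=\alloc(\phi)\quad\text{for all }\psi\in\Delta.
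\end{equation}

\noindent\textbf{Step 2: at most one atom.}
If $\phi=\emp$, then $\Delta$ contains a formula $\exists\vec y.\emp$, and \rn{EH}
applies.

If $\phi=x\mapsto\vec y$, its canonical heap has one cell and satisfies a formula of
$\Delta$ with a single atom. It also satisfies a complete unfolding
$\exists\vec w.\,x\mapsto\vec v$ of this formula, so some instantiation of $\vec w$
turns $\vec v$ into $\vec y$. After at most one use of \rn{UR}, the $\sigma$-instance
of this unfolding is on the right, and \rn{R} applies.

If $\phi$ is a predicate atom, apply \rn{UL}, and then \rn{Sk} to all quantifiers.
Each resulting sequent is $\phi'\sigma'\vdash\Gamma$, where $\exists\vec z.\phi'$ is
a one-step unfolding of $\phi$, the variables $\vec z$ do not occur in $\phi$ or
$\Delta$, and $\sigma'$ differs from $\sigma$ only on $\vec z$. Then
$(\phi'\vdash\Delta,\sigma')$ is a template for it. Tameness is kept because
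$\alloc(\phi')\subseteq\alloc(\phi)\cup\vec z$. For covering, exchange $\vec z$ with
unused private locations. This permutation turns a canonical heap of $\phi'$ into one
of $\phi$, and it fixes the free variables of $\Delta$.

In the remaining steps, $\phi=\phi_1*\phi_2$ with $\phi_1,\phi_2\neq\emp$.

\medskip\noindent\textbf{Step 3: marking.}
Replace each formula of $\Delta$ by all the marked formulas obtained by distributing
its atoms between the two sides. To see that this gives a marked template, let
$(h_1,h_2)$ be a canonical pair whose union satisfies $\psi\in\Delta$. It suffices to
show that each atom of $\psi$ produces cells of only one $h_i$. Otherwise, in some
run, a node and one of its children produce cells on different sides. By
connectivity, the address $\ell$ of the child's cell lies in
$\loc(h_1)\cap\loc(h_2)$. By (\ref{eq:pair}), (\ref{eq:can}) and (\ref{eq:roots}),
$\ell\in\roots(\psi)$. So the cell at $\ell$ is also produced by a points-to atom of
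$\psi$ or by the top of a run. This is impossible, as each cell is produced once.

After pruning, both sides of every marked formula contain an atom, because $h_1$ and
$h_2$ are nonempty.

\medskip\noindent\textbf{Step 4: distributing the quantifiers.}
Suppose that the prefix of some $\gamma\in\Gamma$ binds a variable $x$. Take $x'$ new
to both the sequent and the template, and set $x'\sigma=x'$. Replace each
$\exists\vec y\exists x.(\psi_1\mid\psi_2)\in\Delta$ whose instance is $\gamma$ by
\begin{gather*}
\exists\vec y.(\psi_1\mid\psi_2)\sub xv\quad
\text{for }v\in\fv(\phi_1)\cap\fv(\phi_2),\\
\exists\vec y.\big(\exists x.\psi_1\mid\psi_2\sub x{x'}\big),\qquad
\exists\vec y.\big(\psi_1\sub x{x'}\mid\exists x.\psi_2\big).
\end{gather*}
If $x$ occurs on exactly one side, omit the formula that quantifies the other side.
The new formulas are then tame and lose no root. One application of \rn{ED} to
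$\gamma$ produces all their $\sigma$-instances.

For covering, let a canonical pair satisfy the old formula, with value $\ell$ for
$x$. If $x$ is absent from one side, quantify the other. If $x$ occurs on both sides
and $\ell\notin\loc(h_i)$ for some $i$, then Proposition~\ref{prop:idle} allows us to
replace $x$ by $x'$ in $\psi_i$. Otherwise $\ell$ is a variable
$v\in\fv(\phi_1)\cap\fv(\phi_2)$, by (\ref{eq:pair}). In each case the pair satisfies
a new formula. Repeat until all prefixes are empty; this ends by
Lemma~\ref{lem:branch}.

\medskip\noindent\textbf{Step 5: dividing the sequent.}
Each $(\psi_1\mid\psi_2)\in\Delta$ holds in a canonical pair, so
$\roots(\psi_i)\subseteq\alloc(\phi_i)$. Equality follows from (\ref{eq:roots}), and
therefore $\psi_i$ is tame for $\phi_i$.

Let $\Gamma=\gamma_1,\dots,\gamma_n$. Write $\gamma_k=\gamma^1_k*\gamma^2_k$, where
$\gamma^i_k=\psi_i\sigma$ for a marked formula $(\psi_1\mid\psi_2)\in\Delta$ with
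instance $\gamma_k$. The choice of the marked formula does not matter. Indeed, an
indecomposable factor of $\psi_i\sigma$ is an atom or the whole of $\psi_i\sigma$.
Its roots thus form a nonempty subset of $\alloc(\phi_i\sigma)$, and this determines
its side.

For $X\subseteq\{1,\dots,n\}$, let $\Delta_i(X)$ be the set of $i$-th sides of the
formulas of $\Delta$ whose instance is some $\gamma_k$ with $k\in X$. Then
$\Delta_1(X)$ covers $\phi_1$, or $\Delta_2(\{1,\dots,n\}\setminus X)$ covers
$\phi_2$. Otherwise, two uncovered heaps with their private locations renamed apart
would form a canonical pair satisfying no formula of $\Delta$. So \rn{SC} applies,
with $\mathcal I_i$ the family of minimal sets $I$ such that $\Delta_i(I)$ covers
$\phi_i$. The premise for $I\in\mathcal I_i$ has the template
$(\phi_i\vdash\Delta_i(I),\sigma)$.
\end{proof}

In stating the size bound, we assume that no formula is repeated on the right of
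$S_0$. Each repetition would cost one more use of \rn{W}.

\begin{theorem}[Termination]\label{thm:main}
Let $S_0$ be a valid, theory-free sequent of width $N$ whose formulas are prenex and
have no holes. Then $S_0$ has a rational proof tree. Up to renaming, this tree has at
most $2^{2^{O(N^2\log N)}}$ distinct subtrees, and each of its sequents has length at
most $2^{O(N^2\log N)}$.
\end{theorem}
\begin{proof}
Write $S_0$ as $\exists\vec z.\phi\vdash\Gamma$, with $\phi$ quantifier-free and
$\vec z$ not occurring in $\Gamma$. Applying \rn{Sk} to all quantifiers gives
sequents $\phi\sigma\vdash\Gamma$, where $\sigma$ moves only $\vec z$. Each has the
template $(\phi\vdash\Gamma,\sigma)$: the formulas of $\Gamma$ have no holes and at
most $N$ quantifiers, and they cover $\phi$ because $S_0$ is valid and $\id$ is
injective. Iterating the construction of Lemma~\ref{lem:step} gives a proof tree.

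Every left-hand side in this tree has at most $N$ atoms and $N$ quantifiers. Every
right-hand side is a sublist of $\Gamma$, which has $2^{O(N)}$ formulas, or of a
pruned list, or of the result of one use of \rn{HD}, \rn{UR}, \rn{ED} or \rn{SC} on a
pruned list. Rule \rn{SC} only shortens the list and its formulas. The other three
rules replace one formula by formulas with $O(N)$ atoms and holes and $O(N^2)$
quantifiers, over a common set of $O(N^2)$ free variables. There are
$2^{O(N^2\log N)}$ such formulas. By Lemma~\ref{lem:prune}, every sequent therefore
has length $2^{O(N^2\log N)}$ after renaming. Up to renaming, the sequents of the
tree fall into $K\leq2^{2^{O(N^2\log N)}}$ classes.

For each class, select one inference of the tree whose conclusion is in that class.
Rebuild the tree from $S_0$, using at each node a renaming of the selected inference.
The rules we have used are invariant under renaming and infinite branches are
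unconstrained, so the result is a proof tree. It has at most $K$ subtrees up to
renaming.
\end{proof}

\section{Discussion}

In the termination proof, connectivity serves twice: it bounds the number of holes
in Lemma~\ref{lem:prune}, and it confines each run to one side in Step~3.
Establishment is never needed, because canonical heaps share no private location by
construction. This agrees with the decidability result of \cite{EIP21}. The absence
of theory atoms is what makes truth invariant under permutations and lets
Proposition~\ref{prop:idle} apply to every variable. For established rules,
\cite{EP} also gives a separate reduction that eliminates equations and disequations.
We have neither used nor reproved it, and it combines with Theorem~\ref{thm:main} as
it does with the original theorem.

\end{document}
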